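# An exponential limit on almost-conserved operators in the random-field Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the smallest squared commutator $\lambda_M$ that a normalized traceless operator on $M$ sites can have with the random-field Heisenberg Hamiltonian. For every disorder strength $h$ and every realization we prove that $\lambda_M\ge cM^{-1}[C(1+h)]^{-2\lfloor (M-1)/2\rfloor}$, with absolute constants. The power of $h$ is exact for each $M$, and rare regions attain an exponential dependence on $M$. Consequently no integral of motion has a tail that decays faster than exponentially. The power-law Griffiths tail of the times $\lambda_M^{-1/2}$ ends at $h^{\Theta(M)}$ at strong disorder, and their extreme values are never of Fréchet or Gumbel type. The proof rests on a Carleman estimate for the front of an operator.

## I. Introduction

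Strong disorder is expected to prevent an interacting spin chain from thermalizing. This many-body localized (MBL) phase is described by local integrals of motion (LIOMs) with exponential tails [1]. On the thermal side of the transition, rare insulating regions are expected to slow the dynamics.

Pancotti *et al.* [2] explored both regimes by minimizing the commutator of the Hamiltonian with operators on $M$ sites, a technique due to Kim *et al.* [3]. Their numerical minima $\lambda_M$ decay on average as a power of $M$ at weak disorder and as $e^{-M/\xi}$ at strong disorder. They fitted the times $\tau_M=\lambda_M^{-1/2}$ to Gumbel and Fréchet laws. They explained the Fréchet tails by assuming that a rare region supports a commutator exponentially small in its length.

Rigorous work on localization bounds tails from above. Following Imbrie [4], MBL has recently been established for related chains, under a level-spacing assumption or with heavy-tailed weak links [5,6]. For the present model, De Roeck *et al.* [7] proved without such assumptions that strong disorder produces rare, exponentially localized regions.

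Less is known in the other direction. Controllability [8] and the analysis of longest Pauli strings [9] exclude exactly conserved operators on a finite window. Lower bounds on nested commutators [10] concern the growth of one given operator. The quantitative form of the string argument gives only $\lambda_M\ge e^{-CM\ln M}$ at fixed $h$ (Sec. III), and we know of no better bound. This leaves room for superexponentially slow regions, which would invalidate the rare-region argument of Ref. [2].

Here we exclude such regions. We prove an exponential lower bound on $\lambda_M$ for every field configuration, with the exact power of $h$, and we derive its consequences for the statistics of $\tau_M$. We do not prove that *typical* samples at fixed $h$ attain exponential decay. That remains open for this model.

Section II defines the model and Sec. III states the basic estimate. Sections IV, V and VI apply it to the structure of slow operators, to their commutators and to their extreme values. Section VII discusses the results, and the Appendix proves the estimate.

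## II. Model

We consider
$$H=\sum_x \vec S_x\cdot\vec S_{x+1}+\sum_x h_xS^z_x,\qquad |h_x|\le h,$$
on $\mathbb Z$ or on the half-line $x\ge1$. The fields are arbitrary, except in probabilistic statements, where they are independent and uniform on $[-h,h]$.

Operators carry the inner product $\langle O,O'\rangle=\mathrm{tr}(O^\dagger O')/\mathrm{tr}\,1$, for which Pauli strings are orthonormal. Let $\mathcal K$ be the space of traceless operators of finite support. The map $\mathcal L=[H,\cdot\,]$ is symmetric on $\mathcal K$, and
$$\lambda_M=\min\{\|\mathcal LO\|^2:\ O\in\mathcal K\text{ supported in }[1,M],\ \|O\|=1\}.$$

## III. Methods

### A. The front of an operator

The *front* $X$ of a Pauli string is its rightmost non-identity site. Let $\Pi_x$ project onto strings with front $x$. Write $\mathbb C^3$ for the span of the Pauli matrices on one site, put $b=1/\sqrt2$, and define the isometry
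$$W\sigma^j=ib\sum_{k,l}\varepsilon_{jkl}\,\sigma^k\otimes\sigma^l .$$
For $v\in\mathbb C^3$ and $w\in\mathbb C^3\otimes\mathbb C^3$, the bond term $\ell_x=[\vec S_x\cdot\vec S_{x+1},\cdot\,]$ acts as
$$\ell_x(v\otimes1)=-\ell_x(1\otimes v)=bWv,\qquad \ell_xw=b\,(W^\dagger w\otimes1-1\otimes W^\dagger w).\tag{1}$$

Two isometries of $\mathcal K$ advance the front by one site. The map $U$ replaces the front factor $v$ by $Wv$, and $D$ replaces it by $1\otimes v$. Their ranges are orthogonal, so $U^\dagger D=0$. By Eq. (1), for real $\omega$,
$$\mathcal L-\omega=b(U+U^\dagger)-b(DU^\dagger+UD^\dagger)+A.\tag{2}$$
Here $A$ consists of $-\omega$, all field terms, and all bonds that do not touch the front. It is symmetric and commutes with $X$.

Equation (2) is tridiagonal in $X$, so it determines $\Pi_xO$ from $\mathcal LO$, $\Pi_{x+1}O$ and $\Pi_{x+2}O$. Iterating inward from the edge of the window costs a factor $\|A\|\sim M(1+h)$ per site. This gives the bound $e^{-CM\ln M}$ quoted above. The loss reflects the possibility that the tail of $O$ exchanges an extensive energy with its core.

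### B. Weighted estimate

The following estimate removes that loss.

**Theorem 1.** There is an absolute constant $C_0\ge2$ with the following property. Let $R=C_0(1+h)$, let $\omega$ be real, and let $O\in\mathcal K$ contain only strings with front at most $y$. Then for every $x\le y$,
$$R^{x+1}\|\Pi_xO\|\le C_0\sqrt{y-x+1}\;\big\|R^X(\mathcal L-\omega)O\big\|.\tag{3}$$

Exponential weights combined with commutator estimates are Carleman's approach to unique continuation [11]. The idea specific to this problem is as follows. A steep tail is an evanescent wave whose decay rate is set by its frequency, so the task is to show that this frequency cannot drift upward along the chain. In a uniform field the drift cancels exactly. Field gradients do cause a drift, but they also broaden the frequency, and the broadening dominates.

The cancellation is a consequence of integrability. The strings generated by $U$ are the nested cross products in the Heisenberg charges, and the bulk terms telescope as in Sutherland's relation [12]. Related structures appear in exact edge modes [13]. The Appendix derives everything that is needed directly.

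From now on $R=C_0(1+h)$.

## IV. Structure of the slow operators

Theorem 1 limits how steeply a nearly conserved operator can decay.

**Theorem 2.** Let $O$ be a traceless operator on an open chain $[1,L]$ with Hamiltonian $H_L$. For real $\omega$ and $x\le y\le L$,
$$\|\Pi_xO\|\le C_0\sqrt{y-x+1}\,R^{\,y-x}\Big(\|\Pi_yO\|+\|\Pi_{y+1}O\|+\|[H_L,O]-\omega O\|\Big).\tag{4}$$

*Proof.* Extend the chain to the half-line with zero fields. This changes only the component of $[H_L,O]$ with front $L+1$. Put $\Pi_{\le y}=\sum_{z\le y}\Pi_z$. By Eq. (2),
$$(\mathcal L-\omega)\Pi_{\le y}O=\Pi_{\le y}(\mathcal L-\omega)O+bU\Pi_yO-bU^\dagger\Pi_{y+1}O .$$
All fronts on the right are at most $y+1$. Apply Theorem 1 to $\Pi_{\le y}O$. ∎

For an exact integral of motion the last term in Eq. (4) vanishes. Its amplitude at distance $r$, summed over two adjacent sites, is therefore at least $R^{-r}/(C_0\sqrt{r+1})$ times its amplitude at the starting site. This holds for every construction of the LIOMs and in every sample.

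The same bound applies to a chain with a bath at one end, a setting used to study avalanches [14]. Depolarizing site $L$ at rate $\nu$ gives the generator $i[H_L,\cdot\,]-\nu\Pi_L$. Let $O$ be a normalized traceless eigenoperator with eigenvalue $i\omega-\varrho$. Then
$$\varrho=\nu\|\Pi_LO\|^2,\qquad \|[H_L,O]-\omega O\|^2=\|(\nu\Pi_L-\varrho)O\|^2\le\nu\varrho .$$
Squaring Eq. (4) with $y=L$ and summing over $x$ bounds every decay rate:
$$\varrho\ \ge\ \frac{\nu}{(1+\nu)^2}\,\frac{R^{-2(L-1)}}{2C_0^2L}.$$

## V. Average commutator

We now state the main result. Let $d=\lfloor(M-1)/2\rfloor$ be the distance from the center of the window to its nearest edge.

**Theorem 3.**

(a) For every $M$, every $h$ and every field configuration,
$$\lambda_M\ \ge\ \frac{1}{4C_0^2M}\,[C_0(1+h)]^{-2d}.\tag{5}$$

(b) Fix $M$ and write $h_x=hu_x$. For almost every $u\in[-1,1]^M$, the product $h^{2d}\lambda_M$ stays bounded away from $0$ and $\infty$ as $h\to\infty$.

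*Proof.* (a) Let $O$ be supported in $[1,M]$. The fronts of $\mathcal LO$ are at most $M+1$, so Eq. (3) with $y=M$ gives
$$\sum_{x\ge M-d}\|\Pi_xO\|^2\le 2C_0^2(d+1)R^{2d}\|\mathcal LO\|^2 .$$
By reflection, the same bound holds for the weight of strings whose leftmost non-identity site is at most $d+1$. Since $M\le2d+2$, every non-identity string is of one of these two kinds. Adding the two bounds gives Eq. (5).

(b) The lower bound follows from (a). For the upper bound, consider on $[1,M]$ the Hamiltonian
$$\sum_xu_xS^z_x+\sum_xt_x\,\vec S_x\cdot\vec S_{x+1}.$$
For almost every $u$ its spectrum at $t=0$ is simple, so its eigenprojectors are analytic near $t=0$. Let $Z(t)$ be their sum, each weighted by the value of $\sigma^z_{d+1}$ at $t=0$. This operator is conserved, traceless and normalized.

If some $t_x=0$, then $Z(t)$ is supported on the side of that bond containing site $d+1$. Hence every Taylor term acting on site $1$ or site $M$ has degree at least $d$.

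Now set all $t_x=1/h$. Then $\mathcal LZ=\ell_0Z+\ell_MZ$ involves only those terms, so $\|\mathcal LZ\|=O(h^{-d})$. ∎

Since Eq. (5) holds in every sample, it holds for the average:
$$\limsup_{M\to\infty}\ -\frac1M\ln\mathbb E(\lambda_M)\ \le\ \ln(1+h)+\ln C_0 .$$
The exponential law fitted in Ref. [2] is thus the fastest possible decay, and its length obeys $1/\xi\le\ln(1+h)+O(1)$. By part (b), the power of $h$ in Eq. (5) cannot be improved for any $M$.

## VI. Extreme value theory

### A. Limit law

At fixed $M$ and $h>0$, let $\tau_M^*$ be the upper endpoint of the distribution of $\tau_M$. We use the shape parameter $\zeta$ of Refs. [2,15], which is positive, zero or negative for the Fréchet, Gumbel and Weibull laws.

**Theorem 4.** The endpoint satisfies $\tau_M^*\le2C_0\sqrt M\,R^d$. Either the law of $\tau_M$ has an atom at $\tau_M^*$, or it lies in the Weibull domain of attraction. It never lies in the Fréchet or Gumbel domain.

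*Proof.* The bound is Eq. (5). The number $\lambda_M$ is the lowest eigenvalue of a Hermitian matrix whose entries are polynomials in $h_1,\dots,h_M$. Hence $\tau_M$ is continuous and semialgebraic on the cube of fields. The function $v(\epsilon)=\mathbb P(\tau_M>\tau_M^*-\epsilon)$ is then positive, and it is the volume of a semialgebraic family.

Such a volume is a polynomial in globally subanalytic functions of $\epsilon$ and their logarithms [16]. These functions have Puiseux expansions at $0^+$, so $v(\epsilon)\sim c\,\epsilon^p|\ln\epsilon|^j$ for some $c>0$, $p$ and integer $j\ge0$.

If there is no atom, then $v\to0$ and $p>0$. Regular variation of index $p$ at a finite endpoint characterizes the domain $\zeta=-1/p$ [15, Theorem 1.2.1]. If there is an atom, sample maxima equal $\tau_M^*$ with probability tending to one and have no nondegenerate limit. ∎

### B. Range of the Griffiths tail

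Rare regions nevertheless produce a broad tail over a long range of times. The input for the lower bounds below is the following case of Theorem 1 of Ref. [7].

> There are $\gamma_0,c_1,c_2>0$ with the following property. Let $\gamma<\gamma_0$, and consider $\sum_x\theta_x\sigma^z_x+(\gamma/2)^2\sum_x w_{x,x+1}$ on $L$ sites. The $\theta_x$ are independent and uniform on $[0,1]$, and the fixed Hermitian bond terms have operator norm at most one. With probability at least $e^{-\gamma^{c_2}L}$, there is a diagonalizing unitary $\mathcal U$ such that $\mathcal U\sigma^z_x\mathcal U^\dagger=\sum_{n\ge0}O_n$, where $O_n$ is supported within distance $n$ of $x$ and has operator norm at most $\gamma^{c_1n}$.

**Corollary 5.** There are constants $c,C,h_0>0$ such that, for $h\ge h_0$ and $M\ge3$,
$$\mathbb P(\tau_M\ge T)\ge e^{-3}\,T^{-\eta}\quad\text{for }1\le T\le h^{cM},\qquad \mathbb P(\tau_M\ge T)=0\quad\text{for }T>h^{CM}.$$
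The exponent $\eta=\eta(h)$ tends to zero as $h\to\infty$.

*Proof.* The second statement follows from Theorem 4.

For the first, put $h_x=h(2\theta_x-1)$ and $\gamma=\sqrt{3/h}$. Then $H_L/h$ has the quoted form, up to a multiple of the total $S^z$. The spectrum of the quoted Hamiltonian is almost surely simple, because its discriminant is a polynomial in $\theta$ that is nonzero at large generic fields. The dressed central spin $Z$ therefore commutes with the total $S^z$, and so with $H_L$.

Let $d_L=\lfloor(L-1)/2\rfloor$, which is at least $L/4$ for $L\ge3$. Only terms with $n\ge d_L$ act on the end sites, so $\|\mathcal LZ\|\le4\gamma^{c_1d_L}$ for large $h$. With $c=c_1/16$ this gives
$$\mathbb P(\tau_L\ge h^{cL})\ge e^{-\gamma^{c_2}L}.$$
Choose $L=\max\{3,\lceil\ln T/(c\ln h)\rceil\}\le M$ and use $\tau_M\ge\tau_L$. The claim follows with $\eta=\gamma^{c_2}/(c\ln h)$. ∎

Thus $\ln\tau_M^*=\Theta(M\ln h)$ at strong disorder, uniformly in $M\ge3$. The Fréchet fits of Ref. [2] can describe the range below this cutoff. Their change of $\zeta$ with $h$ is not a change of the asymptotic extreme-value class at fixed $M$.

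## VII. Discussion

We have shown that no arrangement of bounded fields in the Heisenberg chain produces an operator more than exponentially slow in its support. Together with Ref. [7], this proves at strong disorder the premise of the Griffiths argument: the slowest regions have times exponential in their length. The same estimate bounds LIOM tails and bath-induced decay rates from below.

The constant $C_0$ has not been optimized, so Eq. (5) is not a numerical prediction for $\xi$. In the thermal phase the bound should be far from the true polynomial decay. An estimate like Eq. (3) with $R\to1$ as $h\to0$ would prove that the localization length diverges at weak disorder. The present proof requires large $R$.

## Appendix: Proof of Theorem 1

The symbols $\lesssim$ and $O(\cdot)$ involve only absolute constants. For a vector, $O(\cdot)$ refers to its norm. We write $(\cdot,\cdot)=\mathrm{Re}\langle\cdot,\cdot\rangle$. All vectors have finite support, so no domain questions arise. We take $R\ge1$ with $\mu=(1+h)/R$ small, and we prove Eq. (3) with an absolute constant. The theorem then follows by choosing $C_0$ large.

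### 1. Algebra at the front

Let $m=[S^z,\cdot\,]$ act on the front site, and put
$$g_x=h_{x+1}-h_x,\qquad G=g_{X-1}\,m,\qquad \ell=\ell_{X-2},\qquad K=DU-UD .$$
On the half-line, absent bonds and fields are set to zero. The maps $m$, $G$ and $\ell$ are symmetric and commute with $X$, and $\|m\|,\|\ell\|\le1$.

Rotational covariance of $W$ and contraction of the $\varepsilon$ tensors give
$$(m\otimes1+1\otimes m)W=Wm,\qquad (W^\dagger\otimes1)(1\otimes W)W=\tfrac12W,$$
$$W^\dagger(1\otimes m)W=\tfrac12m,\qquad W^\dagger(1\otimes m^2)W=1-\tfrac12m^2 .$$
With Eq. (1), the first two identities imply
$$[A,U]=(\ell+G)U,\qquad [A,D]=(\ell+G)D,\tag{A1}$$
$$\ell U^2=\tfrac b2K,\qquad \ell(UD+DU)=0,\qquad \ell D^2=0.\tag{A2}$$

Define $s\in[-\frac13,0)$ by $R=(3s^2-1)/(2s)$, and set
$$a=\sqrt{1-s^2},\qquad r=-\frac b{2s},\qquad r'=r+\frac bR,\qquad q=\frac{1+s^2}2 .$$
Then $b(R-s)=a^2r$ and $bR\le r\le2R$. The maps $V_\pm=\pm aU+sD$ are isometries. By the last two identities for $W$, each satisfies
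$$V^\dagger mV=qm,\qquad V^\dagger m^2V=a^2(1-\tfrac12m^2)+s^2m^2 .\tag{A3}$$

### 2. Defects

Let $\psi=R^XO$, $\psi'=U^\dagger\psi$ and $Y=R^X(\mathcal L-\omega)O$. Define the defects $e_1,e_2$ by
$$\psi=U\psi'+sD\psi+e_1,\qquad \psi'=a^2U\psi+sD\psi'+e_2,\tag{A4}$$
and put $\delta^2=\|e_1\|^2+\|e_2\|^2$. Our aim is to prove $r\delta\lesssim\|Y\|$.

We have $U^\dagger e_1=0$. The following vectors have norm at most $\delta$:
$$f_1=D^\dagger e_1=D^\dagger\psi-s\psi,\qquad f_2=D^\dagger e_2,\qquad f_3=U^\dagger e_2=U^\dagger\psi'-a^2\psi .$$
Conjugating Eq. (2) by $R^X$ and eliminating $U\psi$ with Eq. (A4) gives
$$Y=A\psi+r'\psi'-\tfrac b2D\psi'-re_2-bUf_1 .\tag{A5}$$

Take squared norms in both parts of Eq. (A4), and eliminate $\|\psi'\|^2-a^2\|\psi\|^2$ between them. The result is
$$a^2(\psi,f_3+sf_1)+s(\psi',f_2)=-\tfrac12\Delta,\qquad \Delta:=a^2\|e_1\|^2+\|e_2\|^2\ge\tfrac89\delta^2.\tag{A6}$$

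The vectors $\phi_\pm=a\psi\pm\psi'$ satisfy $(1-V_\pm)\phi_\pm=ae_1\pm e_2$. Below, $(V,\phi)$ denotes either pair, so that $\|(1-V^j)\phi\|\le2j\delta$. Since $V$ is an isometry that advances the front, and $|g_x|\le2h$,
$$\big|\,\|g_{X+j}\phi\|-\|g_X\phi\|\,\big|\le4h|j|\delta\qquad(j\ge-1).\tag{A7}$$
Set
$$\kappa=\|g_X\phi_+\|+\|g_X\phi_-\|,\qquad k=\kappa+(1+h)\delta .$$
Then $\|G\psi\|\lesssim k$.

By Eq. (A3), $G_j:=V^{\dagger j}GV^j=q^jg_{X+j-1}m$. Hence
$$|(\phi,G_j\phi)-(\phi,G_{j+1}\phi)|\le2\delta\big(\|G_j\phi\|+\|G_jV\phi\|\big)\lesssim(j+1)q^j\,\delta k .$$
Summing over $j\ge0$, with $q\le\frac59$, gives
$$|(\phi,G\phi)|\lesssim\delta k.\tag{A8}$$

### 3. The defects are controlled by the field gradient

Put $B=U-sUD^\dagger$ and $N=B-B^\dagger$. Then $N\psi=-e_2-sUf_1$, so $\|N\psi\|\le2\delta$. We compute $(Y,N\psi)$.

Equations (A4) and (A6) give
$$(\psi',N\psi)=\tfrac12\Delta-\|e_2\|^2-s(f_3,f_1),\qquad (D\psi',N\psi)=-(\psi',f_2).$$
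Inserting these into Eq. (A5), and using $rs=-b/2$, yields
$$(Y-A\psi,N\psi)=\tfrac r2\Delta+\tfrac b2(\psi',f_2)+O(\delta^2).\tag{A9}$$

By Eq. (A1), $[A,B]=(\ell+G)B+sUD^\dagger(\ell+G)$. Therefore
$$(A\psi,N\psi)=(\psi,[A,B]\psi)=((\ell+G)\psi,\Xi),$$
where $\Xi=\psi'+N\psi=a^2U\psi+sD\psi'-sUf_1$.

The contribution of $G$ is $O(\delta k)$. Indeed $|(G\psi,N\psi)|\lesssim\delta k$, and Eq. (A8) bounds
$$4a(G\psi,\psi')=(\phi_+,G\phi_+)-(\phi_-,G\phi_-).$$

For the contribution of $\ell$, substitute Eq. (A4) once more. This gives $\psi=\hat\psi+e$ and $\Xi=\hat\Xi+e'$, with
$$\hat\psi=(a^2U^2+s^2D^2)\psi+s(UD+DU)\psi',\qquad e=e_1+Ue_2+sDe_1,$$
$$\hat\Xi=(a^2U^2+s^2D^2)\psi'+sa^2(UD+DU)\psi,\qquad e'=a^2Ue_1+sDe_2-sUf_1 .$$
By Eq. (A2), $\ell\hat\psi=\frac{a^2b}2K\psi$ and $\ell\hat\Xi=\frac{a^2b}2K\psi'$. Also
$$K^\dagger\hat\Xi=0,\qquad K^\dagger e=U^\dagger f_1-f_2,\qquad K^\dagger e'=sf_3-a^2f_1+sD^\dagger f_1 .$$
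Consequently,
$$\begin{aligned}(\ell\psi,\Xi)&=\tfrac{a^2b}2\big[(\psi,K^\dagger e')+(K^\dagger e,\psi')\big]+O(\delta^2)\\&=\tfrac{a^2b}2\big[s(\psi,f_3+sf_1)-(\psi',f_2)\big]+O(\delta^2)\\&=-\tfrac b2(\psi',f_2)+O(\delta^2).\end{aligned}$$
The second line uses $U\psi'+sD\psi-a^2\psi=s^2\psi-e_1$, and the third uses Eq. (A6).

This cancels the term of Eq. (A9) that is linear in the defects. We obtain $(Y,N\psi)=\frac r2\Delta+O(\delta k)$, and hence $r\delta\lesssim\|Y\|+k$. For small $\mu$ the term $(1+h)\delta$ in $k$ can be absorbed on the left. With $E=\|Y\|+\kappa$,
$$r\delta\lesssim E,\qquad (1+h)\delta\lesssim\mu E,\qquad k\lesssim E.\tag{A10}$$

### 4. The field gradient is controlled by $Y$

By Eqs. (A5) and (A10),
$$A\psi+r'\psi'-\tfrac b2D\psi'=O(E).$$
Apply $U^\dagger$, using $U^\dagger A=AU^\dagger+U^\dagger(\ell+G)$ and $U^\dagger\ell\psi=-\frac{a^2b}2D\psi+O(\delta)$. This gives
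$$A\psi'+a^2\big(r'\psi-\tfrac b2D\psi\big)=O(E).$$
With $\alpha=\pm a$, the two relations combine into $(A+\alpha r'-\frac{\alpha b}2D)\phi=O(E)$.

Introduce the symmetric map
$$\mathcal A=A+\alpha r'-\tfrac{\alpha b}2\big(DV^\dagger+VD^\dagger-s\big),$$
which commutes with $X$. Since $\phi=V\phi+O(\delta)$ and $D^\dagger V=s$, we have $\mathcal A\phi=O(E)$. By Eq. (A1),
$$[\mathcal A,V]=GV+\Lambda,\qquad \Lambda=\ell V-\tfrac{\alpha b}2\,[DV^\dagger+VD^\dagger,V].$$
Here $\|\Lambda\|\lesssim1$. Moreover $\Lambda V=0$, because Eq. (A2) gives
$$\ell V^2=\tfrac{\alpha b}2(DV-VD),\qquad [DV^\dagger,V]V=DV-VD,\qquad [VD^\dagger,V]V=0 .$$

For an integer $n\ge1$, define
$$\Gamma=\sum_{j=1}^nV^{n-j}GV^j=\sum_{j=1}^nV^{n-j}mV^jg_{X+j-1}.$$
We bound $\|\Gamma\phi\|$ from above and from below.

*Upper bound.* We have $\mathcal AV^n\phi=V^n\mathcal A\phi+V^{n-1}\Lambda\phi+\Gamma\phi$ and $\Lambda\phi=\Lambda(1-V)\phi$. Hence $\Gamma\phi=\mathcal AV^n\phi+O(E)$, uniformly in $n$. Pair this with $\Gamma\phi$ and write $V^n\phi=\phi+(V^n-1)\phi$. Symmetry of $\mathcal A$ gives
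$$\|\Gamma\phi\|^2\lesssim E\|\Gamma\phi\|+n\delta\,\|\mathcal A\Gamma\phi\| .$$
Since $A$ commutes with $m$, we have $\|[\mathcal A,m]\|\lesssim1$. Also $\|[\mathcal A,V]\|\lesssim1+h$ and $\|\Gamma\|\le2nh$. With Eq. (A7),
$$\|\mathcal A\Gamma\phi\|\lesssim nhE+n(1+h)\sum_{j=1}^n\|g_{X+j-1}\phi\|\lesssim n^3(1+h)E .$$
By Eq. (A10), $\|\Gamma\phi\|^2\lesssim E\|\Gamma\phi\|+n^4\mu E^2$. Thus
$$\|\Gamma\phi\|\lesssim E\qquad\text{if }n^4\mu\le1.\tag{A11}$$

*Lower bound.* Let $F=mV-qVm$. By Eq. (A3), $V^\dagger F=0$. The map $F^\dagger F=V^\dagger m^2V-q^2m^2$ has eigenvalues $a^2$ and $q(1-q)$, both larger than $1/5$.

Iterating $mV=F+qVm$ gives, for $\chi$ with front $x$,
$$\Gamma\chi=\sum_{i=1}^n\beta_iV^{n-i}FV^{i-1}\chi+q\beta_1V^nm\chi,\qquad \beta_i=\sum_{j=i}^nq^{j-i}g_{x+j-1}.$$
These $n+1$ terms are mutually orthogonal, because $V^\dagger F=0$. Since $g_{x+i-1}=\beta_i-q\beta_{i+1}$ with $\beta_{n+1}=0$, we have $\sum_i g_{x+i-1}^2\le4\sum_i\beta_i^2$. Different fronts have orthogonal images under $\Gamma$, so
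$$\|\Gamma\phi\|^2\ge\frac1{20}\sum_{j=0}^{n-1}\|g_{X+j}\phi\|^2.\tag{A12}$$

Equations (A7) and (A10)–(A12), applied to both signs, yield
$$\kappa\lesssim(n^{-1/2}+n\mu)\,E .$$
Fix $n$ large, and then take $\mu$ small enough that $n^4\mu\le1$ and $\kappa\le E/2$. Then $E\le2\|Y\|$, and Eq. (A10) gives
$$R\delta\lesssim\|Y\|.\tag{A13}$$

### 5. Conclusion

Since $\Pi_{z+1}V=V\Pi_z$,
$$\|\Pi_z\phi\|-\|\Pi_{z+1}\phi\|\le\|\Pi_{z+1}(1-V)\phi\| .$$
Sum over $z=x,\dots,y$ and use $\Pi_{y+1}\phi=0$. The Cauchy–Schwarz inequality gives $\|\Pi_x\phi\|\le2\delta\sqrt{y-x+1}$.

Finally, $\psi=(\phi_++\phi_-)/(2a)$ and $\Pi_x\psi=R^x\Pi_xO$. Together with Eq. (A13), this proves Eq. (3). ∎
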